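\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\x}{{\boldsymbol x}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Summing all loops in de Sitter: axionic potentials without\\
infrared divergences or secular logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perturbation theory for a massless scalar with non-derivative interactions in de Sitter space has infrared divergences and secular logarithms. Palma, Sypsas and Tapia argued that, after invariant infrared subtractions, a diagram with $V$ vertices grows like $(\ln a)^V$ whatever its number of loops. We prove a stronger statement for every potential that is a finite sum of sines and cosines. At each order $V$ in the potential, the sum over all loops is infrared finite without subtractions and has no secular logarithm. Correlators of wave packets of nonzero momentum converge at late times, and the limiting power spectrum is exactly scale invariant. For even potentials the correlators are invariant under all ten de Sitter generators. The result holds at any fixed covariant ultraviolet regulator, with the infrared regulator removed before the initial time is sent to the past. It implies that the cumulants of the field smoothed over a comoving patch grow at most like $\ln a$, in place of $(\ln a)^{n-1+V}$. We compute the late-time amplitude at second order. For a slowly varying cosine it reproduces the diffusion constant predicted by Starobinsky's equation.
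\end{abstract}

\maketitle

\section{Introduction}

A light scalar in de Sitter (dS) space is the simplest model of a spectator field during inflation, and its perturbation theory is still debated. The free massless field has no invariant Fock vacuum~\cite{Allen}, loops diverge in the infrared (IR), and correlators grow like powers of $\ln a$~\cite{Weinberg}. The usual remedy is the stochastic formalism~\cite{Star}, which resums these terms to all orders in the potential. Both its derivation from field theory~\cite{derivations} and its subleading corrections~\cite{subleading} have been studied in detail.

Palma, Sypsas and Tapia~\cite{PST} proposed another reading of the problem. They consider
\be
S=-\int d^4x\sqrt{-\det g_{\mu\nu}}\,\Big[\tfrac12(\partial\varphi)^2+\cV(\varphi)\Big]
\ee
with $\cV\ll H^4$, and expand about the massless theory in the number $V$ of vertices. They reach three conclusions: (a) IR divergences can be subtracted in an invariant way, partly with nonlocal counterterms; (b) a momentum-space diagram then grows like $(\ln a)^V$, independently of its loop order; (c) its contribution to the $n$th cumulant of the field in a comoving patch grows like $(\ln a)^{n-1+V}$. Even on this account, the expansion in $\cV$ fails at late times.

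In this article we strengthen all three conclusions for potentials of the form
\be\label{pot}
\cV(\varphi)=\sum_q v_q\,e^{iq\varphi},\qquad v_{-q}=v_q^* .
\ee
Here $q$ runs over a finite set of nonzero real numbers, which need not be commensurate or small. Up to a constant, this class includes the axionic potential $A^4[1-\cos\omega\varphi]$ that motivates the expansion of Ref.~\cite{PST}. We sum all loops at fixed $V$ and prove, for every $V$, that no IR subtraction is needed, that the exponent $V$ in (b) becomes zero, and that the exponent $n-1+V$ in (c) becomes at most one.

\subsection{Infrared behavior of axionic fields}

Several ingredients are known. Exponentials of a free massless field obey a charge neutrality rule, familiar from two dimensions~\cite{Coleman}, and their dS correlators decay as powers of the distance~\cite{FV}. Chakraborty and Stout~\cite{CS} showed that the free compact scalar has invariant correlators, and computed its leading effect on a heavy field; see also Refs.~\cite{CCGH,LV}. Loops attached to a single vertex were summed in Refs.~\cite{PR,Huenupi}. In two-dimensional dS space, the sine-Gordon series converges when the interaction is confined to a bounded region~\cite{CFM}. These works do not control the time integrals of an arbitrary number of vertices over an unbounded number of $e$-folds, which is the problem solved here.

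The closest all-order results that we know concern massive fields~\cite{massive,HMM}. They rely on the decay of the free propagator. Our propagator grows, and so do the individual diagrams.

\subsection{The mechanism in a nutshell}

Once loops are summed, each vertex behaves as a charge $q$. The IR divergence exponentiates and removes all configurations of nonzero total charge. The logarithm in the propagator also exponentiates, and binds charges with an energy proportional to their separation in $e$-folds. Distant neutral clusters interact weakly. A connected correlator is therefore dominated by one compact neutral cluster of vertices.

Secular growth would have to come from placing this cluster at very late times. There it lies in the past of only one external point, and being neutral it barely couples to the others. The time integrals then converge. The main obstacle to a proof is that these estimates fail near light cones. We overcome it by using causality first and rotating the time contour afterwards.

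\subsection{Overview}

Section~\ref{sec:free} fixes the regulators and observables, and Section~\ref{sec:SK} sums the loops. Section~\ref{sec:main} states and proves the main result and gives two examples. The first example also settles a conjecture of Ref.~\cite{PST} on multi-loop divergences. Section~\ref{sec:stoch} compares our results with the stochastic formalism.

\subsection{Conventions and notation}

We set $H=1$, so that $ds^2=(-d\tau^2+d\x^2)/\tau^2$ and $a=e^t=-1/\tau$. We write $\kappa=1/8\pi^2$. For points $y=(\tau,\x)$ we use $dy=d\tau\,d^3x/\tau^4$ and
\begin{gather}
\sigma=|\x-\x'|^2-(\tau-\tau')^2,\qquad u=\frac{\sigma}{4\tau\tau'},\\
D(y,y')=\max\big(|\tau|,|\tau'|,|\x-\x'|\big).
\end{gather}
The variable $u$ is dS invariant. The symbol $\lesssim$ denotes an inequality up to a constant. Such constants may depend on $n$, $V$, the potential, the ultraviolet regulator and the number $K_0$ defined below. They never depend on the positions of the points, the initial time or the rotation angle $\theta$.

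\section{Massless propagators and regulators}
\label{sec:free}

\subsection{The propagator}

As the IR regulator $\Lambda_{\rm IR}$ is removed, the massless two-point function on a compact region takes the form~\cite{Allen,PST}
\be\label{G}
G(y,y')=g(u)+C+f(y)+f(y')+o(1),
\ee
with $C\simeq2\kappa\ln(1/\Lambda_{\rm IR})\to\infty$. An invariant regulator, such as a small mass, gives $f=0$. A comoving cutoff gives $f=\kappa\ln a$. Without an ultraviolet (UV) regulator, $g$ equals $g_0=\kappa[1/(2u)-\ln u]$.

The interaction~\eqref{pot} is not renormalizable, so we treat it as an effective theory with a fixed covariant UV regulator. We need only two properties of the regulated function $g$.
\begin{itemize}
\item[(G1)] It is holomorphic outside $(-\infty,0]$ and real for $u>0$. It is continuous up to each side of the cut, including $u=0$.
\item[(G2)] As $|u|\to\infty$, $g(u)=-\kappa\ln u+O(1/|u|)$ uniformly in $\arg u$.
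\end{itemize}
Pauli--Villars regularization, used in dS in Refs.~\cite{massive,HMM}, is an example. Let $G_m$ be the Bunch--Davies function of mass $m$. Take distinct $M_1,M_2>3/2$ and set
\be\label{PV}
g=g_0+c_1G_{M_1}+c_2G_{M_2},
\ee
with $c_1+c_2=-1$ and $c_1M_1^2+c_2M_2^2=0$. These conditions cancel the $1/u$ and $\ln u$ singularities at $u=0$, and the massive terms decay like $|u|^{-3/2}$.

\subsection{Observables and order of limits}

Modes of nonzero momentum are determined by differences of the field. We therefore take $2n$ spacetime points $x_j$, with $n\ge2$, and define
\be
\Phi_i=\varphi(x_{2i-1})-\varphi(x_{2i}).
\ee
The conformal times of these points may differ by at most a fixed factor $K_0$. We denote by $\cG_V$ the term of order $V\ge1$ in the potential, with all loops included, of the connected time-ordered correlator $\langle\Phi_1\cdots\Phi_n\rangle_c$.

Let $\psi_0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We switch on the interaction with the factor $\psi(y)=\psi_0(|\tau|/T)$, inside a spatial box large enough to contain the relevant parts of the past light cones of the $x_j$. We first send $C\to\infty$ and then $T\to\infty$.

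The coefficients $v_q$ are held fixed throughout. Reference~\cite{PST} instead fixes $v_qe^{-q^2G(y,y)/2}$. That choice makes $v_q$ diverge with $C$, whereas ours preserves the condition $\cV\ll H^4$.

\section{Schwinger--Keldysh formalism to all loops}
\label{sec:SK}

\subsection{Summing the loops}

We use the standard in-in rules~\cite{CWX}. A vertex $y_a$ has a color $s_a=\pm$ and a factor $-is_a$, and external points have color $+$. The propagator between two points is built from
\be\label{color}
g(y,y')=g(u+i0\,s),
\ee
where $s$ is the color of the earlier point.

At fixed regulators the propagator is bounded on the integration region. The loop expansion at fixed $V$ is then the uniformly convergent Taylor series of the Gaussian formula
\begin{multline}
\Big\langle e^{\sum_ip_i\Phi_i}\prod_ae^{iq_a\varphi(y_a)}\Big\rangle
=\big\langle e^{\sum_ip_i\Phi_i}\big\rangle\\
\times\exp\Big[-\tfrac12\sum_{a,b}q_aq_bG(y_a,y_b)+\sum_ip_iJ_i\Big],
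\end{multline}
where $J_i=i\sum_aq_a\langle\Phi_i\varphi(y_a)\rangle$.

By Eq.~\eqref{G}, a set $B$ of vertices with total charge $Q(B)$ carries the factor $e^{-CQ(B)^2/2}$. As $C\to\infty$ only neutral sets survive, and $f$ cancels in them. Thus the IR limit exists and is the same for invariant and comoving regulators.

Since $J_i$ is additive over vertices, the linked-cluster theorem gives
\begin{align}
\cG_V&=\frac1{V!}\sum_{s}\int\prod_{a=1}^V(-is_a)\,\psi(y_a)\,dy_a\;\cM,\label{GV}\\
\cM&=\sum_{q_1,\dots,q_V}\Big(\prod_av_{q_a}\Big)\,U\,\prod_{i=1}^nJ_i.\label{M}
\end{align}
The factors in $\cM$ are
\begin{align}
J_i&=i\sum_aq_a\big[g(x_{2i-1},y_a)-g(x_{2i},y_a)\big],\\
U&=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}w(B),\\
w(B)&=\delta_{Q(B),0}\exp\Big[-\tfrac12\sum_{a,b\in B}q_aq_b\,g(y_a,y_b)\Big],
\end{align}
where $\pi$ runs over the partitions of the vertices. The function $U$ is a cumulant. It therefore vanishes if the vertices split into two nonempty sets $X$ and $Y$ such that $w(B)=w(B\cap X)\,w(B\cap Y)$ for all $B$.

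\subsection{Causality}

Suppose some vertices lie outside the causal past of the external points, and take the latest of them. Every other point is earlier than it or spacelike to it. By Eq.~\eqref{color}, no propagator depends on its color, so the sum over that color vanishes.

We may therefore multiply each vertex in Eq.~\eqref{GV} by
\be
\chi(y)=1-\prod_{j=1}^{2n}\Big[1-\psi_0\big(|\x-\x_j|/|\tau|\big)\Big],
\ee
which equals $1$ on the causal past. Where $\chi\neq0$, we have $|\x-\x_j|\le2|\tau|$ for some $j$. Hence
\be\label{vol}
\int_{\chi\ne0}\frac{d^3x}{\tau^4}\lesssim\frac1{|\tau|},
\ee
so each vertex explores a bounded volume per $e$-fold. From now on we fix the colors and write $\Psi=\prod_a\chi(y_a)\psi(y_a)$.

\subsection{Rotating the contour}

Let $\tau_*$ be the earliest external time. For a point of color $s$ with $\tau<\tau_*$, set $\eta=\tau_*-\tau$ and replace $-\tau$ by
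\be
\alpha=|\tau_*|+\eta\,e^{-is\theta},\qquad0<\theta<\pi/4 .
\ee
Other points keep $\alpha=-\tau$ and have $\eta=0$. From now on $\sigma=|\x-\x'|^2-(\alpha-\alpha')^2$ and $u=\sigma/4\alpha\alpha'$, while $\tau$ and $D$ retain their real values. Rotations of this kind are common in in-in calculations~\cite{SZ}.

Appendix~\ref{app} proves three properties for points no later than the latest external point.
\begin{itemize}
\item[(P1)] If two points are distinct and at least one is rotated, then $u\notin(-\infty,0]$. As $\theta\to0$, $g(u)$ tends to Eq.~\eqref{color}.
\item[(P2)] $g(y,y')=-\kappa\ln\big[D(y,y')^2/\tau\tau'\big]+O(\ln\theta^{-1})$.
\item[(P3)] Let $D(y_1,y_2)\le d_1$, and let $D(y_i,y_k)\ge d_2$ for $i=1,2$ and $k=3,4$. If $\theta^2d_2/d_1$ exceeds a suitable constant, then, with $g_{ik}=g(y_i,y_k)$,
\[
|g_{13}-g_{14}-g_{23}+g_{24}|\lesssim\theta^{-2}d_1/d_2 .
\]
\end{itemize}

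Now define
\be\label{F}
\cF(\theta)=\int\prod_a\frac{d\tau_a\,d^3x_a}{\alpha_a^4}\;\Psi\,\cM,
\ee
with $\cM$ evaluated at the rotated points and $\Psi$ at the real ones. At finite $T$, the limit $\cF(0)$ is the integral in Eq.~\eqref{GV}. Because $\Psi$ is not analytic, $\cF$ depends on $\theta$. We recover $\cF(0)$ by a standard device from the theory of boundary values~\cite{Hormander}.

Giving $\theta$ an imaginary part $\vartheta$ multiplies $\eta_a$ by $e^{s_a\vartheta}$. By (P1), $\cF$ is then holomorphic for $0<{\rm Re}\,\theta<\pi/4$. The rescaling preserves the region $\eta_a>0$, so a change of variables moves it onto $\Psi$. It follows that $\cF^{(k)}(\theta)$ is given by Eq.~\eqref{F} with $\Psi$ replaced by
\be
\Psi_k=\Big(i\sum_{a\ \rm rotated}s_a\,\partial_{\eta_a}\eta_a\Big)^k\Psi .
\ee
Since $\eta_a\le|\tau_a|$, we have $|\Psi_k|\lesssim1$ for each $k$, uniformly in $T$ and $\tau_*$. Taylor's formula about $\theta_0=1/2$ gives, for any integer $K\ge0$,
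\begin{multline}\label{taylor}
\cF(0)=\sum_{k=0}^K\frac{(-\theta_0)^k}{k!}\cF^{(k)}(\theta_0)\\
-\int_0^{\theta_0}d\theta\,\frac{(-\theta)^K}{K!}\cF^{(K+1)}(\theta).
\end{multline}
It therefore suffices to bound $\cM$ on rotated contours, and the bound may lose any fixed power of $\theta$.

\section{Loops without logarithms}
\label{sec:main}

Let $R$ and $r$ be the largest and smallest of the numbers $D(x_j,x_k)$ with $j\ne k$. Our main result is that the following statements hold for every potential~\eqref{pot}, every $g$ obeying (G1) and (G2), and all $n\ge2$ and $V\ge1$.
\begin{itemize}
\item[I.] \emph{The limit $T\to\infty$ of $\cG_V$ exists. It is independent of $\psi_0$, is invariant under translations, rotations and dilations, and obeys}
\be\label{main}
|\cG_V|\lesssim1+\ln(R/r).
\ee
\item[II.] \emph{At fixed distinct $\x_j$, this correlator has a finite limit as the external times tend to zero. The limit does not depend on the ratios of these times.}
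\item[III.] \emph{If $\cV$ is even, $\cG_V$ is also invariant under the flow of the special conformal Killing vectors, as long as the points stay in the patch. Its late-time limit is conformally invariant.}
\end{itemize}

Before the proof, let us translate these statements to momentum space. A wave packet of nonzero momenta is $\int d^3x\,F(\x)\varphi(\x,\tau)$, where $F$ is a Schwartz function of zero integral. It equals
\be\label{packet}
\int d^3x\,d^3x'\,F(\x)F_0(\x')\,[\varphi(\x,\tau)-\varphi(\x',\tau)]
\ee
for any Schwartz function $F_0$ of unit integral. At equal times,
\be\label{ratio}
\frac Rr\le\frac{\max_{j\ne k}|\x_j-\x_k|}{\min_{j\ne k}|\x_j-\x_k|}.
\ee
The logarithm of this ratio is independent of $\tau$ and integrable against Schwartz functions. By I, II and dominated convergence, correlators of wave packets are bounded in time and converge as $\tau\to0$.

For $n=2$, the symmetries in I fix the form of the limit. Restoring $H$, and in the sense of wave packets,
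\be\label{P}
\lim_{\tau\to0}P(k,\tau)=\cZ\,\frac{H^2}{2k^3},\qquad\cZ=1+\sum_{V\ge2}\cZ_V .
\ee
Every $\cZ_V$ is finite, and $\cZ_1$ vanishes by neutrality. No order of perturbation theory tilts the late-time spectrum.

\subsection{Proof: a tree of scales}

We first replace the geometry of the $N=V+2n$ points by a tree. This is a version of Gromov's tree approximation~\cite{Gromov}; a tree picture of dS space appears in Ref.~\cite{HSSS}.

Each point is a leaf, with scale $|\tau|$. Start from $N$ clusters of one point each. Repeatedly merge the two closest clusters, where the distance between clusters is the smallest $D$ between their members. A merger at distance $S$ creates a parent node of scale $S$. We give this node the color $+$ and place it at $(-S,\x)$, where $\x$ is the position of any member of the new cluster.

The last node is the root, which we picture at the top. Scales do not decrease upwards. An edge $e$ has a lower end $e_-$, an upper end $e_+$, and length $\ell_e=\ln[S(e_+)/S(e_-)]$.

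If the lowest common ancestor of two nodes has scale $S$, then their separation obeys
\be\label{SD}
S\le D\le NS .
\ee
The upper bound holds because members of that ancestor's cluster are joined by fewer than $N$ steps of size at most $S$. The lower bound is immediate if one node is the ancestor itself. Otherwise the nodes lie at the spatial positions of two points from the two clusters merged at scale $S$, and they are no later than those points.

For two edges, define
\begin{multline}
\Gamma_{ee'}=g(e_-,e'_-)-g(e_-,e'_+)\\-g(e_+,e'_-)+g(e_+,e'_+).
\end{multline}
By (P2) and Eq.~\eqref{SD}, $g$ equals $-\kappa$ times the distance along the tree, up to $O(\ln\theta^{-1})$. Tree distances cancel in $\Gamma_{ee'}$ unless $e=e'$, so
\be\label{Gam1}
\Gamma_{ee'}=2\kappa\ell_e\,\delta_{ee'}+O(\ln\theta^{-1}).
\ee

We say that an edge \emph{separates} two objects if they fall into different components when it is removed. Suppose $e$ and $e'$ are separated by some edges of total length $\ell$, all lying on one path to the root. Then Eq.~\eqref{SD} lets us apply (P3) with $d_2/d_1\ge e^\ell/N$. If $\theta^2e^\ell$ exceeds a suitable constant, this gives
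\be\label{Gam2}
|\Gamma_{ee'}|\lesssim\theta^{-2}e^{-\ell}.
\ee

Let $Q_e(B)$ be the charge of the vertices of $B$ below $e$, and let $Q_e$ be the charge of all vertices below $e$. Let $E_{ie}\in\{0,\pm1\}$ be defined in the same way, with charges $+1$ at $x_{2i-1}$ and $-1$ at $x_{2i}$. Write the field at each leaf as its value at the root plus the increments along the edges. For neutral sets the root drops out, and
\begin{align}
w(B)&=\delta_{Q(B),0}\exp\Big[-\tfrac12\sum_{e,e'}Q_e(B)\Gamma_{ee'}Q_{e'}(B)\Big],\label{wtree}\\
J_i&=i\sum_{e,e'}E_{ie}\Gamma_{ee'}Q_{e'}.\label{Jtree}
\end{align}

\subsection{Proof: decay of the connected integrand}

Call an edge \emph{active} if it separates some vertex from another vertex, or from at least $2n-1$ external points. Every edge that carries charge is active. Let $\lambda$ be the largest length of an active edge. Let $q_*$ be the smallest nonzero value of $|q_1+\dots+q_k|$ with $k\le V$, and set $\delta=\min(1,\kappa q_*^2)>0$.

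We claim that there is an integer $K$ with the following property. For any set $P$ of active edges on one path to the root,
\be\label{key}
|\cM|\lesssim\theta^{-K}(1+\lambda)^n\exp\Big(-\delta\sum_{p\in P}\ell_p\Big).
\ee

To show this, introduce a complex variable $z_p$ for each $p\in P$ and modify Eqs.~\eqref{wtree} and~\eqref{Jtree} in two ways:
\begin{enumerate}
\item Multiply $\Gamma_{ee'}$ by $z_p$ for each $p\ne e,e'$ that separates $e$ from $e'$.
\item Multiply $w(B)$ by $z_p$ for each $p$ with $Q_p(B)\ne0$.
\end{enumerate}
This defines an entire function $\cM(z)$, equal to $\cM$ when all $z_p=1$.

\emph{The function $\cM(z)$ vanishes when any $z_p=0$.} Suppose first that there are vertices on both sides of $p$. At $z_p=0$, $w(B)$ vanishes unless the parts of $B$ on the two sides are separately neutral. If they are, their charges flow along edges on opposite sides of $p$, and the terms coupling these edges have been removed. Thus $w(B)$ factorizes and $U=0$.

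Suppose instead that all vertices lie on one side of $p$. Then $Q_{e'}\neq0$ only for edges on that side. At least $2n-1$ external points lie on the other side. Since $n\ge2$, they include both points of some $\Phi_i$, and the corresponding $J_i$ is proportional to $z_p$.

\emph{The function $\cM(z)$ is bounded on a large polydisc.} Take
\be
|z_p|\le R_p=\max\big(1,\theta^2e^{\delta\ell_p}\big).
\ee
If the edges of $P$ separating $e$ from $e'$ have total length $\ell$, the factor multiplying $\Gamma_{ee'}$ has modulus at most $\max(1,\theta^2e^\ell)$. Either this is bounded by a constant, or Eq.~\eqref{Gam2} applies and compensates it. So Eq.~\eqref{Gam1} still holds for the modified $\Gamma$.

The exponential in Eq.~\eqref{wtree} is therefore at most a fixed power of $\theta^{-1}$ times $\exp[-\kappa\sum_eQ_e(B)^2\ell_e]$. This absorbs the factors from the second modification, because $R_pe^{-\kappa q_*^2\ell_p}\le1$. We also have $|J_i|\lesssim\lambda+\ln\theta^{-1}$, since only active edges carry charge. The sums over charges and partitions are finite. Hence $|\cM(z)|\lesssim\theta^{-K'}(1+\lambda)^n$ on the polydisc, for some $K'$.

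The function $\cM(z)/\prod_pz_p$ is entire. The maximum principle bounds its value at $z_p=1$ by a constant times $\theta^{-K'}(1+\lambda)^n/\prod_pR_p$. This proves Eq.~\eqref{key}.

\subsection{Proof of I and II}

Let $\tau_1$ be the time of the first vertex. Let $h$ be the distance from $\ln|\tau_1|$ to the interval $[\ln r,\ln R]$, and set $d=\sum_a|\ln(\tau_a/\tau_1)|$. On the support of $\Psi$,
\be\label{hd}
h+d\lesssim1+\lambda .
\ee
The tree has fewer than $2N$ edges, so it is enough to exhibit long paths of active edges.
\begin{itemize}
\item The path from $y_1$ to $y_a$ is active, and its length is at least $|\ln(\tau_a/\tau_1)|$.
\item Suppose $|\tau_1|>R$. By Eq.~\eqref{SD}, the lowest common ancestor of the external points has scale at most $R$. The path from it up to its common ancestor with $y_1$ is active and has length at least $h$.
\item Suppose $|\tau_1|<r$. For some $j$ we have $D(y_1,x_j)\lesssim|\tau_1|$, so $y_1$ joins $x_j$ at a scale $\lesssim|\tau_1|$. No other external point joins $x_j$ below the scale $r/N$. This leaves an active path of length at least $h-O(1)$.
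\end{itemize}

Apply Eq.~\eqref{key} with $P$ consisting of the longest active edge. With Eq.~\eqref{hd} we obtain, for some $c>0$,
\be\label{dom}
|\cM|\lesssim\theta^{-K}e^{-c(h+d)} .
\ee
Insert this into Eq.~\eqref{taylor} with the same $K$, so that the powers of $\theta$ cancel. Since $|\alpha_a|\ge|\tau_a|\cos\theta$, Eq.~\eqref{vol} controls the spatial integrals. We are left with
\be
|\cG_V|\lesssim\int\prod_a\frac{d\tau_a}{|\tau_a|}\,e^{-c(h+d)}\lesssim1+\ln\frac Rr ,
\ee
uniformly in $T$.

At any fixed configuration, $\Psi_k$ becomes independent of $T$ for large $T$. The limit $T\to\infty$ therefore exists by dominated convergence and does not depend on the switching profile. Translations and rotations preserve $\psi$, and dilations only change $T$. This proves I.

Now send the external times to zero at fixed distinct $\x_j$. The numbers $R$ and $r$ become constant, so Eq.~\eqref{dom} supplies a single integrable bound. At a fixed configuration of vertices, $\alpha_a\to|\tau_a|e^{-is_a\theta}$, and $\Psi_k$ and $U$ converge. By (G2) and Eq.~\eqref{logs} of the appendix,
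\be
J_i\to-i\kappa\sum_aq_a\big[\ln\sigma_{2i-1,a}-\ln\sigma_{2i,a}\big],
\ee
where $\sigma_{ja}=|\x_j-\x_a|^2-\alpha_a^2$. The logarithms of the external times have dropped out because $\sum_aq_a=0$. Dominated convergence in Eq.~\eqref{taylor} proves II.

\subsection{Proof of III}

The special conformal Killing vector is
\be
\xi=2({\bf b}\cdot\x)(\tau\partial_\tau+\x\cdot\nabla)-(\x^2-\tau^2)\,{\bf b}\cdot\nabla .
\ee
At finite $T$ the symmetry is broken only by the switching function. The derivative of $\cG_V$ along the flow of $\xi$ is obtained by replacing one factor $\psi$ at a time by
\be
\xi\psi=2({\bf b}\cdot\x)\,\tau\partial_\tau\psi .
\ee
This function is supported at $T\le|\tau|\le2T$. On the support of $\chi$ it is $O(T)$, and so are its derivatives under $\tau\partial_\tau$. We thus need $\cM$ to decay faster than $1/T$ when one vertex is this early.

Assume first that $\kappa q_*^2\ge2$, so that $\delta=1$. Let $P$ be the path from the lowest common ancestor of the external points to the root. Its edges are active, and its length is at least $\ln(T/R)$. Repeat the proof of Eq.~\eqref{key} with $z_p^2$ in place of $z_p$ in the second modification. The bound on the polydisc is unchanged, because $R_p^2e^{-\kappa q_*^2\ell_p}\le1$.

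Terms in which some block has $Q_p(B)\ne0$ are now $O(z_p^2)$. In the remaining terms, reverse the charges of all vertices on the root side of $p$. All external points lie below $p$, and $v_{-q}=v_q$ for an even potential. The reversal therefore has the same effect as $z_p\to-z_p$, so the sum of these terms is even in $z_p$. Since $\cM(z)$ vanishes at $z_p=0$, it is divisible by $z_p^2$.

The maximum principle now gives
\be
|\cM|\lesssim\theta^{-K}(1+\lambda)^n(R/T)^2 ,
\ee
after increasing $K$. Take the power $3/4$ of this bound and the power $1/4$ of Eq.~\eqref{key} for the longest active edge. With a smaller $c>0$, the result is
\be
|\cM|\lesssim\theta^{-K}(R/T)^{3/2}e^{-c(h+d)} .
\ee
By Eq.~\eqref{taylor}, the derivative of $\cG_V$ along the flow is $O(T^{-1/2})$, locally uniformly in the external points. The limit $T\to\infty$ is invariant.

To remove the condition on $q_*$, replace $g$ by $\nu g$ in Eq.~\eqref{M}, with ${\rm Re}\,\nu>0$. The causality argument is unchanged. All our estimates hold locally uniformly in $\nu$, with $\kappa\,{\rm Re}\,\nu$ in place of $\kappa$ in the decay rates. The limit $\cG_V$ is therefore holomorphic in $\nu$. It is invariant for real $\nu\ge2/(\kappa q_*^2)$, and hence for all ${\rm Re}\,\nu>0$, including $\nu=1$.

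Finally, the flow acts on the surface $\tau=0$ by special conformal transformations, and it keeps ratios of external times bounded. By II, the late-time limit inherits the symmetry. This proves III.

\subsection{Example 1: Two vertices and $L$ loops}

It is useful to see what happens before the loops are summed. Take the invariant propagator $G=g+C$, and let $\hat g_j(k,\tau_1,\tau_2)$ be the spatial Fourier transform of $g^j$. For $k\ne0$, two vertices joined by $L+1$ lines have the kernel
\be\label{banana}
F_L=\sum_{j=1}^{L+1}\binom{L+1}{j}C^{L+1-j}\,\hat g_j .
\ee

The small-$k$ behavior of $\hat g_j$ is set by the large-distance form (G2). With $\Delta=\kappa\omega^2$, the transform of $(\x^2/4\tau_1\tau_2)^{-\Delta}$ gives, order by order in $\omega^2$,
\be\label{gen}
\sum_{j\ge1}\frac{\omega^{2j}}{j!}\hat g_j\simeq\frac{4\pi}{k^3}\,\Gamma(2-2\Delta)\sin(\pi\Delta)\,(4k^2\tau_1\tau_2)^\Delta .
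\ee
The leading logarithm is thus
\be\label{gj}
\hat g_j\simeq\frac j{2k^3}\big[\kappa\ln(k^2\tau_1\tau_2)\big]^{j-1}.
\ee

Reference~\cite{PST} conjectured that the IR divergent part of $F_L$ is proportional to the tree-level kernel $\hat g_1$. Equations~\eqref{banana} and~\eqref{gj} show that this is true of the strongest divergence, $(L+1)C^L\hat g_1$. It fails for the weaker divergences whenever $L\ge2$.

They also show that, with this propagator, each loop adds a logarithm of time to the kernel. At one loop,
\be
F_1\simeq\frac{1}{4\pi^2k^3}\ln\frac{k\sqrt{\tau_1\tau_2}}{\Lambda_{\rm IR}},
\ee
where Ref.~\cite{PST} has the constant $\ln(H/\Lambda_{\rm IR})$. Our counting agrees with the Euclidean bubble and sunset diagrams of Ref.~\cite{BS}, and the proof above does not use conclusion (b). The extra logarithms are in fact what removes the secular growth. In Eq.~\eqref{gen} they sum to a positive power of $\tau_1\tau_2$, which cuts off the time integrals.

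\subsection{Example 2: Two vertices and all loops}

We now compute $\cZ_2$ for $\cV=A^4[1-\cos\omega\varphi]$ with the regulator~\eqref{PV}. Neutrality requires $q_1=-q_2=\pm\omega$. Define
\be
\Pi(u)=\tfrac12\,\omega^2A^8\,e^{\omega^2[g(u)-g(0)]},
\ee
and let $*$ denote convolution with the measure $\sum_s is\int dy$. At nonzero momentum, Eq.~\eqref{GV} gives the correction
\be\label{dG}
\delta G=g*\Pi*g-(\Pi*1)\;g*g .
\ee

This example uses one outside input, the K\"all\'en--Lehmann representation~\cite{KL}, reviewed in Ref.~\cite{CCGH}. An invariant two-point function that is holomorphic in the cut plane and decays like $|u|^{-\Delta}$, with $\Delta>3/2$, is a superposition of principal-series propagators:
\be
\Pi=\int_{9/4}^\infty dm^2\,\rho(m^2)\,G_m .
\ee
Positivity of $\rho$ is not needed. We take $\Delta>3/2$ for the moment.

The usual mass-insertion identities are $G_m*1=1/m^2$ and $G_m*G_{m'}=(G_m-G_{m'})/(m'^2-m^2)$. They reduce convolutions to partial fractions in $\mu=-\Box$. For $\Pi=G_m$, Eq.~\eqref{dG} becomes
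\be
-\frac{1}{m^2\mu(\mu+m^2)}\prod_{j=1,2}\Big(1+\frac\mu{M_j^2}\Big)^{-2}.
\ee
The double pole at $\mu=0$, which would give a secular logarithm, has canceled between the two terms. The simple pole has residue $-1/m^4$. The other poles describe heavy fields and decay at late times. Hence $\cZ_2=-\int dm^2\rho/m^4$.

To eliminate $\rho$, introduce the positive function
\be
\cK(u)=\frac{8\pi^2}3\times
\begin{cases}
u^2-2u(1-u)\ln(1-u),&u<1,\\[2pt]
2u-1-2u(u-1)\ln\frac u{u-1},&u>1.
\end{cases}
\ee
It behaves as $8\pi^2u^2$ at small $u$ and as $8\pi^2/(9u)$ at large $u$. The combination $u(1-u)\cK'-(1-2u)\cK$ equals $16\pi^2(u^2/2-u^3/3)$ for $u<1$. For $u>1$ it stays at its value at $u=1$.

The massive propagator obeys
\be
u(1-u)G_m''+2(1-2u)G_m'=m^2G_m .
\ee
Multiply by $\cK$ and integrate by parts. The boundary terms vanish, leaving
\be
m^2\!\int_0^\infty\!\cK\,G_m\,du=16\pi^2\!\int_0^1\!u(1-u)\,G_m\,du=\frac1{m^2}.
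\ee
The middle expression is the integral of $G_m$ over the unit four-sphere. It follows that
\be\label{Z2}
\cZ_2=-\frac{\omega^2A^8}2\int_0^\infty du\,\cK(u)\,e^{\omega^2[g(u)-g(0)]} .
\ee
The integral converges for every $\Delta>0$. The continuation in $\nu$ used to prove III also applies to the late-time limit, and it extends Eq.~\eqref{Z2} to all $\omega\neq0$. In particular $\cZ_2<0$, so the interaction leaves a permanent suppression of the spectrum.

\section{Stochastic approach}
\label{sec:stoch}

\subsection{Cumulants}

Let $W$ be a smooth radial window of compact support, equal to $1$ near the origin. Define $\varphi_w$ by multiplying the Fourier modes of $\varphi$ by $W(kL_s)-W(kL_p)$. Here $L_p$ is the comoving size of the patch, and $L_s\propto|\tau|$ corresponds to a fixed physical smoothing length. This is a smooth version of the window of Ref.~\cite{PST}.

The field $\varphi_w$ has the form~\eqref{packet}, with two profiles of unit integral and widths $L_s\le L_p$. By Eq.~\eqref{ratio},
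\begin{multline}
\ln\frac Rr\le\ln\frac{L_p}{L_s}+\sum_{j<k}\ln^+\frac{|\x_j-\x_k|}{L_p}\\
+\sum_{j<k}\ln^+\frac{L_s}{|\x_j-\x_k|},
\end{multline}
where $\ln^+=\max(\ln,0)$. Both sums have bounded integrals against the absolute values of the profiles. For all $n\ge2$ and $V\ge1$, Eq.~\eqref{main} therefore gives
\be\label{cum}
\big|\langle\varphi_w^n\rangle_{c,V}\big|\lesssim1+\ln\frac{a}{a_0},
\ee
where $a/a_0=L_p/L_s$.

For $n=2$ we can also find the coefficient. By dilation invariance the variance depends only on $L_p/|\tau|$, so $\partial_t$ acts on it as $L_p\partial_{L_p}$. At late times this derivative is the integral of $P(k,\tau)$ against the fixed test function $k\partial_k[1-W(kL_p)]^2$. Equation~\eqref{P} gives
\be\label{diff}
\frac d{dt}\langle\varphi_w^2\rangle_c\longrightarrow\cZ\,\frac{H^3}{4\pi^2}.
\ee

Since $\cZ_2\ne0$ for the cosine, the exponent in Eq.~\eqref{cum} cannot be lowered in general. For $n\ge3$, the cumulants of $\varphi_w/\sqrt{\ln(a/a_0)}$ tend to zero. At every order in the potential, the rescaled field thus becomes Gaussian, and $\varphi_w$ spreads with diffusion constant $\cZ H^3/8\pi^2$.

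\subsection{Comparison with Starobinsky's equation}

Starobinsky's equation~\cite{Star} describes overdamped Brownian motion in the potential $\cV$, with diffusion constant $H^3/8\pi^2$. Lifson and Jackson~\cite{LJ} showed that a periodic potential multiplies the long-time diffusion constant of such a motion by $[\langle e^{v}\rangle\langle e^{-v}\rangle]^{-1}$. Here the averages are over one period and $v=8\pi^2\cV/3H^4$. For the cosine, this factor is
\be\label{LJ}
\frac1{I_0(\beta)^2}=1-\frac{\beta^2}2+\dots,\qquad\beta=\frac{8\pi^2A^4}{3H^4},
\ee
where $I_0$ is the modified Bessel function.

We can test this prediction with Eq.~\eqref{Z2}. As $\omega\to0$ at fixed UV regulator, the integral is dominated by large $u$ and equals $8\pi^2/(9\Delta)+O(1)$. Therefore
\be
\cZ_2=-\frac{\beta^2}2\,\big[1+O(\omega^2)\big].
\ee
The leading term is independent of the regulator and agrees with Eq.~\eqref{LJ}. For this observable, a dS-invariant calculation confirms the unmodified Fokker--Planck equation at second order in the potential. Equation~\eqref{Z2} gives the corrections at finite $\omega$.

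\section{Summary and conclusions}

For a massless scalar with a trigonometric potential, IR divergences and secular logarithms come from expanding in loops. At every order in the potential, the sum over loops is finite without IR counterterms and has a late-time limit. The limiting spectrum is scale invariant, and the cumulants in a comoving patch grow at most linearly in the number of $e$-folds. For even potentials the correlators have the full dS symmetry. The proof applies unchanged to several fields if the charges are read as vectors.

The result has definite limits. It holds order by order in $\cV$, and we have not shown that this series converges. The UV regulator stays finite, and we have not studied the opposite order of the limits $C\to\infty$ and $T\to\infty$. Special conformal invariance is proved only for even potentials. Finally, the proof needs $q_*>0$, so it does not cover polynomial potentials, whose fixed-order correlators do grow.

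\appendix

\section{Propagators on the rotated contour}
\label{app}

We prove (P1)--(P3). Write $\varrho=|\x-\x'|$ and $\zeta=\alpha-\alpha'$, so that $\sigma=\varrho^2-\zeta^2$. Note that $|\tau|\cos\theta\le|\alpha|\le|\tau|$.

\emph{Proof of (P1).} Suppose first that ${\rm Im}\,\alpha\ge0\ge{\rm Im}\,\alpha'$, with at least one strict inequality. If $u\le0$, then
\be
\varrho^2=(\alpha-\gamma\alpha')(\alpha-\alpha'/\gamma),
\ee
where $\gamma>0$ solves $\gamma+1/\gamma=2-4u$. Both factors lie in the open upper half-plane, so their product cannot be a nonnegative real number. Thus $u$ avoids $(-\infty,0]$. So does $\sigma$, because $\zeta$ is not real.

Up to relabeling, the only other case has both points rotated and of the same color, say $+$. Then $\arg\sigma\in[0,\pi-2\theta]$, while $\arg\alpha$ and $\arg\alpha'$ lie in $(-\theta,0)$. Again $\sigma$ and $u$ avoid the cut.

In both cases, continuity from large $\varrho$ gives
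\be\label{logs}
\ln u=\ln\sigma-\ln\alpha-\ln\alpha'-\ln4
\ee
with principal branches. For a timelike pair and small $\theta$, the sign of ${\rm Im}\,\sigma=-2\,{\rm Re}\,\zeta\,{\rm Im}\,\zeta$ is the color of the earlier point. Hence $u$ approaches the cut from the side prescribed in Eq.~\eqref{color}.

\emph{Proof of (P2).} Put $\zeta_0=\eta e^{-is\theta}-\eta'e^{-is'\theta}$. For either relative color,
\be
|{\rm Im}\,\zeta_0|\ge|\zeta_0|\sin\theta,\qquad|\zeta_0|\ge|\eta-\eta'| .
\ee
Let $\tau_<=\min(|\tau|,|\tau'|)$. Then $|\zeta-\zeta_0|\le|\tau_*|\le K_0\tau_<$, and
\be
D\le\max(\varrho,|\zeta_0|)+(K_0+1)\tau_< .
\ee
For every real $\varrho'\ge\varrho$ we have
\be
|\varrho'\pm\zeta|\ge\sin\theta\,\max(\varrho,|\zeta_0|)-K_0\tau_< .
\ee
The numbers $\varrho'^2-\zeta^2$ are the translates of $\sigma$ by nonnegative reals. If $\theta D/\tau_<$ exceeds a suitable constant, it follows that
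\be\label{dist}
{\rm dist}\big(\sigma,(-\infty,0]\big)\gtrsim\theta^2D^2 .
\ee
In that case $\theta^2D^2/\tau\tau'\lesssim|u|\lesssim D^2/\tau\tau'$. Otherwise, $|u|\lesssim D^2/\tau\tau'\lesssim\theta^{-2}$. Properties (G1) and (G2) imply $g=-\kappa\ln(1+|u|)+O(1)$. Since $D^2\ge\tau\tau'$, (P2) follows in both cases.

\emph{Proof of (P3).} We have $|\tau_1|,|\tau_2|\le d_1$, so Eq.~\eqref{dist} applies to all four pairs $(y_i,y_k)$. Equation~\eqref{logs} also applies, because $\sigma>0$ for any such pair that is not rotated. The remainders in (G2) are bounded by
\be
\frac1{|u_{ik}|}\lesssim\frac{\tau_i\tau_k}{\theta^2D(y_i,y_k)^2}\le\frac{d_1}{\theta^2d_2}.
\ee
The terms $\ln\alpha$ cancel in $g_{13}-g_{14}-g_{23}+g_{24}$. Finally, $|\sigma_{1k}-\sigma_{2k}|\lesssim d_1D(y_1,y_k)$. By hypothesis and Eq.~\eqref{dist}, this is less than half the distance from $\sigma_{1k}$ to the cut. Therefore $|\ln\sigma_{1k}-\ln\sigma_{2k}|\lesssim\theta^{-2}d_1/d_2$, which proves (P3).

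\end{document}
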